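# Segre's theorem for pseudo-ovals of order $p^2$ and $p^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every odd prime $p$, every pseudo-oval of order $p^2$ or $p^3$ is a pseudo-conic. This classifies the translation generalized quadrangles and the elation Laguerre planes of these orders, and proves the MDS conjecture in dimension four for additive codes over the fields of these orders. For an arbitrary odd order, we show that a pseudo-oval gives rise to planar functions, and that it is a pseudo-conic if and only if these functions are weakly regular. We also prove, for every odd prime power $q$, that every pseudo-oval on the elliptic quadric $Q^-(5,q)$ is a pseudo-conic.

## 1. Introduction

A *pseudo-arc* in $\mathrm{PG}(hk-1,q)$ is a set of $h$-dimensional subspaces of $\mathbb F_q^{hk}$, any $k$ of which span the space. Pseudo-arcs are the geometric form of additive MDS codes [3]. For $q$ odd and $k\ge3$, Thas [21] showed that they have at most $q^h+k-2$ elements.

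A *pseudo-oval of order $q^h$* is a pseudo-arc with $k=3$ and $q^h+1$ elements. It is *elementary* if it arises from an oval of $\mathrm{PG}(2,q^h)$ by field reduction, and a *pseudo-conic* if that oval is a conic. By Segre's theorem [16], these notions agree for odd $q$.

Pavese and Santonastaso [13] recently constructed pseudo-arcs with about $q^h/h$ elements that do not arise by field reduction. The basic question of the subject is whether this can happen at the extremal size:

> Is every pseudo-oval elementary?

Pseudo-ovals of order $s$ are equivalent to translation generalized quadrangles of order $s$ [14, 8.7.1] and to elation Laguerre planes of order $s$ [18]. The question therefore asks whether new geometries of these kinds exist.

### Previous results

The recent account [12] records complete classifications only for prime orders and for the orders $4,8,9,16$, the last by computer. For other odd orders, the known results need an extra hypothesis. A pseudo-oval of odd order is a pseudo-conic in each of the following cases:

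- one of its projections is a Desarguesian spread (Casse, Thas and Wild [5]; see also [15]);
- all its triples are in perspective (Thas [22]);
- its group is 2-transitive on its elements (Steinke and Stroppel [19]).

Shult and Thas asked whether a pseudo-oval consisting of lines of $Q^-(5,q)$ must be a pseudo-conic. Bamberg, Monzillo and Siciliano [4] conjectured that it must, on the basis of computations for small $q$.

### New results

**Theorem A.** *Let $p$ be an odd prime. Every pseudo-oval of order $p^2$ or $p^3$ is a pseudo-conic.*

Together with the known cases $4$ and $8$, this shows that every pseudo-oval of order $p^2$ or $p^3$ is elementary, for every prime $p$.

**Corollary.** *Let $p$ be an odd prime and $s\in\{p^2,p^3\}$.*

1. *Every translation generalized quadrangle of order $s$ is isomorphic to $Q(4,s)$.*
2. *Every elation Laguerre plane of order $s$ is Miquelian.*
3. *Every additive MDS code over $\mathbb F_s$ with $s^3$ words and length $s+1$ is equivalent to the extended Reed–Solomon code.*
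4. *An additive MDS code over $\mathbb F_s$ with $s^k$ words, $k\ge4$, has length at most $s+k-3$. In particular, the MDS conjecture holds for these codes when $k=4$.*

Theorem A follows from a criterion valid in every odd order. A map $f:\mathbb F_p^h\to\mathbb F_p^h$ is *planar* if $x\mapsto f(x+a)-f(x)$ is bijective for all $a\neq0$. We call it *weakly regular* if all its nonzero components are weakly regular bent functions; the definition is recalled in §2.2.

**Theorem B.** *Let $\mathcal O$ be a pseudo-oval of any odd order $p^h$, regarded over $\mathbb F_p$, and let $K$ be the union of its elements. For every tangent space $T$ and every $v\notin T$, the set $K\cap(v+T)$ is the graph of a planar function on $\mathbb F_p^h$. Moreover, $\mathcal O$ is a pseudo-conic if and only if all these planar functions are weakly regular.*

Whether every planar function is weakly regular is an open problem [20]. We solve it in the dimensions needed for Theorem A.

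**Theorem C.** *For $p$ odd and $h\le3$, every planar function on $\mathbb F_p^h$ is weakly regular.*

A separate, short argument answers the question of Shult and Thas.

**Theorem D.** *For every odd prime power $q$, every pseudo-oval consisting of lines of $Q^-(5,q)$ is a pseudo-conic.*

We do not settle the general problem for orders $p^h$ with $h\ge4$. For odd $p$, Theorem B shows that a counterexample would produce a planar function that is not weakly regular. Quadratic planar functions are weakly regular, and so are the Coulter–Matthews functions [9]. In particular, the Dembowski–Ostrom conjecture [7], in its surviving form that all planar functions are quadratic for $p\ge5$, implies that all pseudo-ovals in characteristic $p\ge5$ are pseudo-conics.

### Method

Planarity comes from a Fourier computation modulo $2$ (§3). This step was suggested by the binary-code argument of Bagchi, Brouwer and Wilbrink [2] for antiregular quadrangles. Theorem C (§4) starts from a degree bound obtained from Gauss sum valuations, in the spirit of Hou [10].

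In §5 we construct a substitute for the quadratic character. The tool is a rationality argument for eigenvalues, of the kind used for antipodal covers [8]. In §6 this character puts a conference matrix on every line of the associated quadrangle. A trace congruence then shows that any three pairwise disjoint lines have a transversal, which forces the quadrangle to be classical.

## 2. Preliminaries

In §§2–6, $p$ is an odd prime and $s=p^h$. Put $\zeta=e^{2\pi i/p}$ and $m=(p-1)/2$. Let $\kappa$ be the Legendre symbol modulo $p$, and let $g=\sum_{t\in\mathbb F_p}\kappa(t)\zeta^t$.

In $\mathbb Z[\zeta]$ we have $g^2=\pm p$ and $g\equiv1\pmod 2$. The only prime above $p$ is $(1-\zeta)$, and $g$ is a unit times $(1-\zeta)^m$.

### 2.1 Pseudo-ovals

Let $\mathcal O=\{A_a\}$ be a pseudo-oval in $V=\mathbb F_p^{3h}$, and put $K=\bigcup_aA_a$. We use the following standard facts ([21]; [14, §8.7]).

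**(P1)** Each $A_a$ lies in a unique $2h$-dimensional *tangent space* $T_a$ with $V=T_a\oplus A_b$ for all $b\ne a$. Every $z\notin T_a$ can be written uniquely as $u'+u$ with $u'\in K$ and $u\in A_a$.

**(P2)** Let $\tau(z)$ be the number of tangent spaces containing $z$. Then $\tau(z)=1$ for $z\in K\setminus\{0\}$, and $\tau(z)\in\{0,2\}$ for $z\notin K$.

**(P3)** The annihilators $T_a^\perp$ form a pseudo-oval $\mathcal O^*$ in $V^*$, with tangent spaces $A_a^\perp$. Thus $\mathcal O^{**}=\mathcal O$.

Put $K^*=\bigcup_aT_a^\perp$. Applied to $\mathcal O^*$, (P1) gives:

**(P4)** Every linear form on $T_a$ that does not vanish on $A_a$ has a unique extension lying in $K^*\setminus T_a^\perp$.

### 2.2 Planar sets

Let $T$ be a $2h$-dimensional $\mathbb F_p$-space and $A$ an $h$-dimensional subspace. Call an $s$-subset $R\subset T$ *planar relative to $A$* if every element of $T\setminus A$ is a difference of two elements of $R$ in exactly one way. After choosing a complement to $A$, these sets are precisely the graphs of planar functions with values in $A$.

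For a set $R$ of vectors and a linear form $\ell$, write
$$\widehat R(\ell)=\sum_{r\in R}\zeta^{\ell(r)}.$$
Suppose that $R$ is planar and $0\ne\ell\in T^*$. Then $\widehat R(\ell)=0$ if $\ell|_A=0$, and $|\widehat R(\ell)|^2=s$ otherwise.

In the second case, $\widehat R(\ell)/g^h$ is an algebraic integer whose conjugates all have absolute value $1$. By Kronecker's theorem, as in [11],
$$\widehat R(\ell)=\varepsilon(\ell)\,g^h\zeta^{j(\ell)},\qquad \varepsilon(\ell)\in\{\pm1\},\quad j(\ell)\in\mathbb F_p. \tag{1}$$
The sign $\varepsilon(\ell)$ is uniquely determined and does not change when $R$ is translated. We call $R$, or the corresponding function, *weakly regular* if $\varepsilon(\ell)$ depends only on $\ell|_A$.

## 3. Pseudo-ovals give planar functions

Call the sets $K\cap(v+T_a)$, with $v\notin T_a$, the *sections* of $\mathcal O$.

**Proposition 1.** *Let $R=K\cap(v+T_a)$ be a section. Then $R-v$ is planar in $T_a$ relative to $A_a$. Moreover, $\widehat R(\ell)=\pm g^h$ for all $\ell\in K^*\setminus T_a^\perp$.*

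*Proof.* By (P1), $R$ meets every coset of $A_a$ in $v+T_a$ exactly once. In particular $|R|=s$. By (P2), the indicator function of $K$ is congruent to $\tau$ modulo $2$ on $v+T_a$. Hence, in $\mathbb Z[\zeta]$,
$$\widehat R(\ell)\equiv\sum_{b\ne a}\ \sum_{z\in(v+T_a)\cap T_b}\zeta^{\ell(z)}\pmod2 .$$

Let $0\neq\ell\in T_c^\perp$ with $c\ne a$. The inner sum equals $s$ for $b=c$. For $b\ne c$ it vanishes, because $\ell\notin T_a^\perp+T_b^\perp=(T_a\cap T_b)^\perp$ by (P3). Thus
$$\widehat R(\ell)\equiv1\pmod 2\qquad(\ell\in K^*\setminus T_a^\perp). \tag{2}$$

The number $|\widehat R(\ell)|^2$ depends only on $\ell|_{T_a}$. It equals $s^2$ if this restriction is zero. It equals $0$ if the restriction is nonzero but vanishes on $A_a$. In all other cases it is congruent to $1$ modulo $2$, by (P4) and (2).

For $z\in T_a\setminus A_a$, let $\nu(z)$ be the number of pairs $(r,r')\in R^2$ with $r-r'=z$. Fourier inversion gives
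$$s^2\nu(z)=\sum_{\ell\in T_a^*}|\widehat R(\ell)|^2\zeta^{-\ell(z)}\equiv s^2+\sum_{\ell\in T_a^*,\ \ell|_{A_a}\ne0}\zeta^{-\ell(z)}=s^2\pmod 2 .$$
So $\nu(z)$ is odd, and in particular positive. There are $s^2-s$ such vectors $z$, and only $s^2-s$ ordered pairs of distinct elements of $R$. Hence $\nu(z)=1$ throughout, which proves planarity.

For $\ell\in K^*\setminus T_a^\perp$, equation (1) now gives $\widehat R(\ell)=\pm g^h\zeta^j$. By (2), $\zeta^j\equiv1\pmod2$. This forces $j=0$, since otherwise $1-\zeta^j$ divides $p$. ∎

## 4. Proof of Theorem C

Let $R\subset T$ be planar relative to $A$. Put $Z=A^\perp\subset T^*$, and extend the sign function in (1) by setting $\varepsilon=0$ on $Z$. We must show that $\varepsilon$ is constant on the cosets of $Z$.

Applying the automorphism $\zeta\mapsto\zeta^t$ to (1) gives
$$\varepsilon(tw)=\kappa(t)^h\varepsilon(w)\qquad(t\in\mathbb F_p^*,\ w\in T^*). \tag{3}$$

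**Lemma 2.** *Modulo $p$, the function $\varepsilon$ is a polynomial on $T^*$ of degree at most $hm$.*

*Proof.* The function $F=\widehat R/g^h$ takes values in $\mathbb Z[\zeta]$, and $F\equiv\varepsilon\pmod{1-\zeta}$ everywhere, including on $Z$. Write $\Delta_eF(w)=F(w+e)-F(w)$. For any $e_0,\dots,e_{hm}\in T^*$,
$$\Delta_{e_0}\cdots\Delta_{e_{hm}}F(w)=g^{-h}\sum_{r\in R}\zeta^{w(r)}\prod_{i=0}^{hm}\bigl(\zeta^{e_i(r)}-1\bigr)\equiv0\pmod{1-\zeta}.$$
An $\mathbb F_p$-valued function annihilated by all $(hm+1)$-fold differences is a polynomial of degree at most $hm$. ∎

We repeatedly use the fact that a polynomial of degree less than $k(p-1)$ sums to zero over every $k$-dimensional affine $\mathbb F_p$-space.

Fix $0\ne z\in Z$. A sum of $p$ signs is divisible by $p$ only when all the signs agree. It therefore suffices to prove that
$$\sum_{t\in\mathbb F_p}\varepsilon(e+tz)\equiv0\pmod p\qquad\text{for all }e\notin Z. \tag{4}$$

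For $h=1$, this is immediate from Lemma 2.

For $h=2$, Lemma 2 shows that $\varepsilon$ sums to zero modulo $p$ over $\langle e,z\rangle$. By (3), that sum is $p-1$ times the sum in (4).

Now let $h=3$. Given $e\notin Z$, choose a $4$-dimensional subspace $W\subset T^*$ containing $e$ with $W\cap Z=\langle z\rangle$.

**Step 1: a flat Fourier transform.** Let $Y\subset W$ be any $3$-dimensional subspace not containing $z$. Then $\varepsilon=\pm1$ on $Y\setminus\{0\}$. For $y\in Y^*$ put
$$\widehat\varepsilon(y)=\sum_{w\in Y}\varepsilon(w)\zeta^{y(w)}.$$
By (3), $\varepsilon$ has sum zero on every vector subspace. Hence $\widehat\varepsilon(0)=0$, and for $y\ne0$,
$$\widehat\varepsilon(y)=g\sum_{w\in Y,\ y(w)=1}\varepsilon(w).$$
The last sum has $p^2$ terms $\pm1$, so it is odd. It is divisible by $p$, because $3m<2(p-1)$. Therefore $|\widehat\varepsilon(y)|^2\ge p^3$.

Parseval's identity gives $\sum_y|\widehat\varepsilon(y)|^2=p^3(p^3-1)$. Consequently
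$$|\widehat\varepsilon(y)|^2=p^3\qquad\text{for all }y\ne0. \tag{5}$$

**Step 2: sums along $e$.** Define an integer-valued function on $W/\langle e\rangle$ by
$$\psi(w)=\sum_{t\in\mathbb F_p}\varepsilon(w+te).$$
By (3), $\psi(0)=0$ and $\psi^2$ is a function on the projective plane $\Pi$ of $W/\langle e\rangle$. Let $\bar z$ be the point of $\Pi$ determined by $z$.

The lines of $\Pi$ missing $\bar z$ are the spaces $Y/\langle e\rangle$, where $Y$ is as in Step 1 and contains $e$. By (5) and Parseval's identity on $Y/\langle e\rangle$,
$$\sum_{w\in Y/\langle e\rangle}\psi(w)^2=p^{-2}\sum_{y(e)=0}|\widehat\varepsilon(y)|^2=p(p^2-1).$$
So $\psi^2$ has sum $p(p+1)$ on every line missing $\bar z$.

For a point $P\ne\bar z$, add these equations over the $p$ lines through $P$ that miss $\bar z$. This gives
$$p\,\psi^2(P)+\sum_{P'\notin P\bar z}\psi^2(P')=p^2(p+1).$$
Thus, for any line $\lambda$ through $\bar z$, the function $\psi^2$ is constant on the $p$ points of $\lambda\setminus\{\bar z\}$. It follows that
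$$\sum_{P\in\lambda}\psi^2(P)\equiv\psi(z)^2\pmod p.$$

On the other hand, $\psi$ modulo $p$ has degree at most $3m-(p-1)=m$, because $\sum_tt^i=0$ in $\mathbb F_p$ for $0\le i<p-1$. Hence $\psi^2$ has degree at most $p-1$, and it sums to zero modulo $p$ over the $2$-dimensional space underlying $\lambda$. That sum is $(p-1)\sum_{P\in\lambda}\psi^2(P)$. We conclude that $p\mid\psi(z)$. Since $e$ was arbitrary,
$$\sum_{t\in\mathbb F_p}\varepsilon(z+te)\equiv0\pmod p\qquad\text{for all }e\notin Z. \tag{6}$$

**Step 3: conclusion.** Apply (6) with $e+cz$ in place of $e$, where $c\in\mathbb F_p$. Using (3) and substituting $x=c+t^{-1}$, we get
$$0\equiv\sum_{t\ne0}\kappa(t)\,\varepsilon\bigl(e+(c+t^{-1})z\bigr)\equiv\sum_{x\in\mathbb F_p}(x-c)^m\varepsilon(e+xz)\pmod p .$$
The right side is a polynomial in $c$ of degree at most $m<p$ that vanishes on $\mathbb F_p$. Its coefficient of $c^m$ is therefore zero, and this is (4). ∎

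## 5. A quadratic character on the pseudo-oval

In this section and in §6.1, $h$ is arbitrary, and we assume:

**(H)** Every section of the dual pseudo-oval $\mathcal O^*$ is weakly regular.

**Lemma 3.** *Fix $a$, and let $u'\in K\setminus A_a$. There are signs $\varepsilon_\beta$, indexed by the nonzero linear forms $\beta$ on $A_a$, such that*
$$\tau(u'-u)-1=\frac{g^h}{s}\sum_{\beta\ne0}\varepsilon_\beta\,\zeta^{-\beta(u)}\qquad(u\in A_a).$$
*These signs depend on $u'$ only through the coset $u'+T_a$.*

*Proof.* Expanding the indicator function of each $T_b$ in characters gives
$$s(\tau(z)-1)=\sum_{\ell\in K^*}\zeta^{\ell(z)}.$$
Put $z=u'-u$, and split the sum according to $\beta=\ell|_{A_a}$. The part with $\beta=0$ is a sum over $T_a^\perp$. It vanishes because $z\notin T_a$.

For $\beta\ne0$, the set $R_\beta=\{\ell\in K^*:\ell|_{A_a}=\beta\}$ is a section of $\mathcal O^*$. It is a translate of a planar set in $A_a^\perp$ relative to $T_a^\perp$. Proposition 1, applied to $\mathcal O^*$, gives
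$$\sum_{\ell\in R_\beta}\zeta^{\ell(u')}=\varepsilon_\beta g^h$$
for some sign $\varepsilon_\beta$. By (H), this sign depends only on the restriction of $u'$ to $T_a^\perp$, that is, on $u'+T_a$. ∎

**Proposition 4.** *There is a function $\chi:K\setminus\{0\}\to\{\pm1\}$ such that*
$$\tau(u-u')=1+\chi(u)\chi(u') \tag{7}$$
*whenever $u$ and $u'$ lie in different elements of $\mathcal O$. There is also a sign $\eta$ with $\chi(-u)=\eta\chi(u)$ for all $u$.*

*Proof.* Let $X=K\setminus\{0\}$, partitioned into the blocks $X_a=A_a\setminus\{0\}$. If $u,u'$ lie in different blocks, then $u-u'\notin K$, so $\tau(u-u')\in\{0,2\}$. Define a graph $\Gamma$ on $X$ by joining such a pair when $\tau(u-u')=2$.

For $u\in X_a$ and $b\neq a$, we have
$$\sum_{u'\in X_b}\tau(u'-u)=s-1. \tag{8}$$
Indeed, $u+T_c$ meets $X_b$ once if $c\ne a,b$, and misses it otherwise. So every vertex is adjacent to exactly half of each other block. We will show that $\Gamma$ is disconnected.

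*A matrix identity.* Let $\mathcal Y_a$ be the set of the $s-1$ nontrivial cosets of $T_a$, and put $\mathcal Y=\bigcup_a\mathcal Y_a$. Let $B$ be the $X\times\mathcal Y$ incidence matrix. It is square, with all row and column sums equal to $s$.

Put $M=BB^{\mathsf T}$. Its diagonal blocks are $sI$, and its other entries are $M(u,u')=\tau(u-u')$. Thus $M-sI$ is twice the adjacency matrix of the regular graph $\Gamma$. The multiplicity of the eigenvalue $s^2$ of $M$ is the number of components of $\Gamma$.

By Lemma 3, we can define a block diagonal $X\times\mathcal Y$ matrix $D$ by
$$D(u,\,u'+T_a)=\tau(u'-u)\qquad(u\in X_a,\ u'\in K\setminus A_a).$$
By construction, $DB^{\mathsf T}=M-sI$. Hence $(B-D)B^{\mathsf T}=sI$, so $B$ is invertible and $M$ is positive definite. Solving for $D$ gives
$$N:=DD^{\mathsf T}=(M-sI)M^{-1}(M-sI)=M-2sI+s^2M^{-1}. \tag{9}$$
The matrix $N$ is block diagonal. By (8), each row of $D$ has $(s-1)/2$ entries equal to $2$, and its other entries are $0$. Therefore
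$$\operatorname{tr}N=2(s-1)(s^2-1)\equiv2\pmod p. \tag{10}$$

*The eigenvalues of $M$.* Write $\mu(\rho)$ for the multiplicity of $\rho$ as an eigenvalue of $M$. Let $\rho\ne s$ be an eigenvalue, and put $\rho'=s^2/\rho$.

By (9), the sum of the eigenspaces of $M$ for $\rho$ and $\rho'$ is an eigenspace of $N$. The orthogonal projection $P$ onto it is a polynomial in $N$, so it is block diagonal. Since the diagonal blocks of $M-sI$ vanish,
$$0=\operatorname{tr}\bigl(P(M-sI)\bigr)=\mu(\rho)(\rho-s)+\mu(\rho')(\rho'-s).$$
Equivalently,
$$\rho\,\mu(\rho)=s\,\mu(\rho'). \tag{11}$$
So $\rho$ is rational, and $\rho'$ is also an eigenvalue. Rational eigenvalues of an integer matrix are integers. Hence every eigenvalue of $M$ is a positive divisor of $s^2$.

It follows that $\rho-2s+s^2/\rho$ is divisible by $p$ unless $\rho\in\{1,s^2\}$, when it is congruent to $1$. Also, (11) gives $\mu(1)=s\mu(s^2)$. By (9) and (10),
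$$2\equiv\operatorname{tr}N\equiv\mu(1)+\mu(s^2)\equiv\mu(s^2)\pmod p .$$
Thus $\mu(s^2)\ne1$, and $\Gamma$ is disconnected.

*The function $\chi$.* Apply (8) to a vertex and to one of its neighbours. This shows that each component contains at least half of every block. So there are exactly two components, and each contains exactly half of every block. By (8) again, two vertices in the same component and in different blocks are adjacent.

Let $\chi$ be $1$ on one component and $-1$ on the other. Then (7) holds. The map $u\mapsto-u$ is an automorphism of $\Gamma$, so it fixes or swaps the two components. This gives $\eta$. ∎

Put $\chi(0)=0$.

**Lemma 5.** *For every $a$ and every $w\in A_a$,*
$$\sum_{u\in A_a}\chi(u)=0,\qquad \sum_{u\in A_a}\chi(u)\chi(w-u)=\eta\,(s\,\delta_{w,0}-1).$$

*Proof.* Fix $u'\in K\setminus A_a$. By (7) and (P2), $\chi(u)=\chi(u')(\tau(u'-u)-1)$ for all $u\in A_a$. Substituting the formula of Lemma 3 shows that the first sum is zero and that the second equals
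$$\frac{g^{2h}}{s}\sum_{\beta\ne0}\zeta^{-\beta(w)}=\frac{g^{2h}}s\,(s\,\delta_{w,0}-1).$$
At $w=0$ the second sum is $\eta(s-1)$, so $g^{2h}/s=\eta$. ∎

## 6. The quadrangle is classical

### 6.1 Transversals

Recall the generalized quadrangle $T(\mathcal O)$ [14, §8.7]. Its points are the vectors of $V$, the cosets $v+T_a$, and a symbol $\infty$. Its lines are the sets
$$(v+A_a)\cup\{v+T_a\}\qquad\text{and}\qquad (V/T_a)\cup\{\infty\}.$$
Each line has $s+1$ points and each point is on $s+1$ lines. A point outside a line is collinear with exactly one point of that line. In particular, three pairwise collinear points lie on a line.

We continue to assume (H). Define $\chi_a$ on $V/T_a$ by
$$\chi_a(T_a)=0,\qquad \chi_a(u+T_a)=\chi(u)\quad(u\in K\setminus A_a).$$
This is well defined by (7). Through any of the isomorphisms $A_b\to V/T_a$ with $b\neq a$, the function $\chi_a$ inherits the identities of Lemma 5.

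Give each ordered pair of distinct collinear points a sign, as follows:
$$\begin{aligned}
\omega(z,z')&=\chi(z'-z), &\qquad \omega(z+T_a,\,z'+T_a)&=\chi_a(z'-z+T_a),\\
\omega(z,\,z+T_a)&=1, & \omega(z+T_a,\,\infty)&=1,\\
\omega(z+T_a,\,z)&=\eta, & \omega(\infty,\,z+T_a)&=\eta .
\end{aligned}$$
Set $\omega=0$ on all other pairs. Then $\omega$ is invariant under translations, and $\omega(y,x)=\eta\,\omega(x,y)$.

**Lemma 6.** *If $x$ and $y$ are not collinear, then $\omega(x,w)\omega(w,y)$ has the same value for all points $w$ collinear with both.*

*Proof.* The product does not change when $x$ and $y$ are interchanged. Up to this interchange and translation, there are four cases.

1. Let $x=0$ and $y=z\notin K$. If $w$ is a vector, then $w$ and $w-z$ are nonzero and lie in different elements of $\mathcal O$. By (7), the product is $\eta\chi(w)\chi(w-z)=\eta(\tau(z)-1)$. If $w=T_a$, then $z\in T_a$, so $\tau(z)=2$ and the product is again $\eta=\eta(\tau(z)-1)$.
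2. Let $x=0$ and $y=v+T_a\ne T_a$. Then $w\in K\cap(v+T_a)$ or $w=T_a$. In both cases the product is $\chi_a(v+T_a)$.
3. Let $x=0$ and $y=\infty$. Then $w$ is a tangent space, and the product is $1$.
4. Let $x=v+T_a$ and $y=v'+T_b$ with $a\ne b$. Then $w$ is a vector or $\infty$, and the product is $\eta$. ∎

**Proposition 7.** *The number of lines meeting three given pairwise disjoint lines of $T(\mathcal O)$ is congruent to $1$ modulo $p$.*

*Proof.* For lines $L,L'$, let $S_{LL'}$ be the matrix $(\omega(x,y))_{x\in L,\,y\in L'}$. Lemma 5 and the definition of $\omega$ give
$$S_{LL}^2=\eta sI. \tag{12}$$

If $L$ and $L'$ are disjoint, then $S_{LL'}$ is a signed permutation matrix, and
$$S_{LL}S_{LL'}=S_{LL'}S_{L'L'}. \tag{13}$$
To see this, compare the $(x,y)$-entries. Both are zero if $x$ and $y$ are collinear. Otherwise each has the form $\omega(x,w)\omega(w,y)$ for a common neighbour $w$, and Lemma 6 applies.

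Let $L,L',L''$ be pairwise disjoint, and put $H=S_{LL'}S_{L'L''}S_{L''L}$. By (13), $H$ commutes with $S_{LL}$. By (12), $(HS_{LL})^2\equiv0\pmod p$. A nilpotent matrix has trace zero, so
$$\operatorname{tr}(HS_{LL})\equiv0\pmod p .$$

Given $x\in L$, project successively to collinear points $x'\in L'$, $x''\in L''$ and $x'''\in L$. The diagonal entry of $HS_{LL}$ at $x$ is
$$\omega(x,x')\,\omega(x',x'')\,\omega(x'',x''')\,\omega(x''',x).$$
We have $x'''=x$ exactly when a line through $x$ meets both $L'$ and $L''$. That line is then unique, and the entry is $0$.

If $x'''\ne x$, then $x$ and $x''$ are not collinear, and $x'$ and $x'''$ are common neighbours of them. By Lemma 6 the entry is $1$.

So the trace equals $s+1-t$, where $t$ is the number of lines meeting $L$, $L'$ and $L''$. Hence $t\equiv1\pmod p$. ∎

**Proposition 8.** *Under (H), $\mathcal O$ is a pseudo-conic.*

*Proof.* Fix disjoint lines $L,L'$. They have $s+1$ transversals, and there are $s^3-s^2$ lines disjoint from both. For each of the latter, let $t$ be the number of transversals that it meets. The standard double count [14, §1.3] gives
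$$\sum t=\sum t(t-1)=(s+1)s(s-1).$$
Hence $\sum(t-1)(s+1-t)=0$. By Proposition 7, $1\le t\le s+1$, so $t\in\{1,s+1\}$.

Thus a line meeting two transversals of $L,L'$ meets all of them. In other words, every line of $T(\mathcal O)$ is regular. Benson's theorem states that a generalized quadrangle of order $s>1$ in which every line is regular is isomorphic to $Q(4,s)$ (the dual of [14, 5.2.1]).

We also have $Q(4,s)\cong T(\mathcal C)$ for a pseudo-conic $\mathcal C$ [14, 3.2.2]. The automorphism group of $Q(4,s)$ is transitive on ordered pairs of noncollinear points. So there is an isomorphism $\varphi:T(\mathcal O)\to T(\mathcal C)$ with $\varphi(\infty)=\infty$ and $\varphi(0)=0$.

The translations by $A_a$ fix every line meeting $(V/T_a)\cup\{\infty\}$; that is, they are symmetries about this line. The full group of symmetries about a line has order at most $s$ [14, §8.1], so there are no others. Hence $\varphi$ conjugates each group $A_a$ to the corresponding group for $\mathcal C$. These groups generate all translations. Therefore $\varphi$ restricts to an additive bijection of the vector spaces that takes $\mathcal O$ to $\mathcal C$. ∎

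### 6.2 Proofs of Theorems A and B and the Corollary

*Proof of Theorem B.* The first assertion is Proposition 1.

Suppose that all sections of $\mathcal O$ are weakly regular. Then $\mathcal O^*$ satisfies (H), so it is a pseudo-conic by Proposition 8. In odd characteristic, the tangent lines of a conic form a conic in the dual plane. Hence $\mathcal O=\mathcal O^{**}$ is a pseudo-conic.

Conversely, take the conic $xz=y^2$ over $\mathbb F_s$, with the chosen tangent $x=0$. The corresponding sections are the graphs of the maps $y\mapsto y^2/v$ for $v\ne0$. Completing the square in the character sum shows that they are weakly regular. ∎

*Proof of Theorem A.* Regard the pseudo-oval over $\mathbb F_p$, and combine Theorems B and C. ∎

*Proof of the Corollary.* Parts 1, 2 and 3 follow from Theorem A through the correspondences in [14, 8.7.1], [18] and [3], respectively.

For part 4, shortening and puncturing reduce the claim to the nonexistence of an additive MDS code with $s^4$ words and length $s+2$. Suppose that such a code exists. By part 3, its shortening at any one coordinate is equivalent to a linear code.

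We use the following case of [1, Theorem 1.2]. Let $h$ be prime, and consider an additive MDS code over $\mathbb F_{p^h}$ with $p^{4h}$ words and length greater than $p+4$. If its shortenings at two different coordinates are both equivalent to linear codes, then so is the code itself.

Since $s+2>p+4$, we obtain an arc of size $s+2$ in $\mathrm{PG}(3,s)$. This contradicts Segre's bound $s+1$ for odd $s>3$ [17]. ∎

## 7. Proof of Theorem D

This section is independent of §§2–6. It applies Segre's product argument [16] over $\mathbb F_{q^2}$.

The quadrangle $Q^-(5,q)$ is dual to the Hermitian surface $H(3,q^2)$ [14, 3.2.3]. Let $(\cdot,\cdot)$ be the Hermitian form on $\mathbb F_{q^2}^4$, linear in its first argument. A pseudo-oval of lines of $Q^-(5,q)$ corresponds to a set $S$ of $q^2+1$ pairwise nonorthogonal isotropic points.

Three elements of a pseudo-oval have no common transversal line. Hence no isotropic point is orthogonal to three points of $S$. We represent the points of $S$ by vectors.

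*The inner products lie in $\mathbb F_q$.* Let $a,b\in S$ be distinct, and choose a nonzero isotropic vector $x$ orthogonal to both. For every $\lambda\in\mathbb F_{q^2}$, the vector $x-\lambda a$ is nonzero, isotropic and orthogonal to $a$. It is therefore orthogonal to at most one other point of $S$. So the map
$$c\longmapsto (x,c)/(a,c)$$
is injective on $S\setminus\{a\}$. It is thus a bijection onto $\mathbb F_{q^2}$, and it sends $b$ to $0$.

The product of the nonzero elements of a finite field is $-1$. Using the same argument with $a$ and $b$ interchanged, we get
$$\prod_{c\ne a,b}(a,c)=-\prod_{c\ne a,b}(x,c)=\prod_{c\ne a,b}(b,c).$$
With $P_a=\prod_{c\ne a}(a,c)$, this reads
$$\frac{(a,b)}{(b,a)}=\frac{P_a}{P_b}. \tag{14}$$

Fix $o\in S$, and scale the other vectors so that $(a,o)=1$. Then (14) gives $P_a=P_o$ for all $a$. Using (14) again, $(a,b)=(b,a)\in\mathbb F_q$ for all $a,b\in S$.

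*Uniqueness of $S$* (compare [6]). Any three points of $S$ span a nondegenerate plane, since otherwise some isotropic point would be orthogonal to all three. So the span of $S$ is nondegenerate, of dimension $3$ or $4$.

Choose a basis of this span from $S$, and let $U$ be the $\mathbb F_q$-span of that basis. Its Gram matrix is invertible over $\mathbb F_q$, and all inner products within $S$ lie in $\mathbb F_q$. Hence $S\subset U$.

The form restricts to a nondegenerate symmetric form on $U$, whose quadric contains $q^2+1$ pairwise nonorthogonal points. A conic or a hyperbolic quadric contains at most $q+1$ such points. So $\dim U=4$, and $S$ is the whole of an elliptic quadric in $\mathrm{PG}(U)$.

Any two such spaces $U$ are isometric, and an isometry extends to a unitary map of $\mathbb F_{q^2}^4$. Thus $S$ is unique up to automorphisms of $H(3,q^2)$. Automorphisms of $Q^-(5,q)$ are induced by collineations of $\mathrm{PG}(5,q)$, so all pseudo-ovals on $Q^-(5,q)$ are equivalent under collineations.

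It remains to note that one of them is a pseudo-conic. Let $\theta\in\mathbb F_{q^2}^*$ have trace zero over $\mathbb F_q$, and choose $\lambda$ with $\lambda/\theta$ a nonsquare. Then $\operatorname{Tr}(\lambda y^2)$ is anisotropic. So $\operatorname{Tr}(\lambda(xz-y^2))=0$ is an elliptic quadric, and it contains the pseudo-conic $xz=y^2$. ∎
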